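\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\title[Predictable rogue waves of any order]{Predictable Rogue Waves of Any Order and Their Sharp Prediction Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KPI equation has a rogue wave that appears briefly between two line solitons, and Jia and Lou proposed that it can be predicted from those solitons. We prove this for any number $n$ of solitons and find the best possible order of accuracy. The solutions form an $n^2$-parameter family. For large generic parameters each one contains exactly $n(n^2-1)/6$ copies of the Jia--Lou wave, with explicit times, places and heights. Long before it appears, each copy bends the soliton crests by a logarithmic potential. We show that the crest positions on $2n-1$ lines at a single early time $-T$ determine the whole solution, and that $2n-2$ lines cannot do so with the same stability. If the measurements have error $\delta$, the least possible error of a forecast is of order $\min(1,\delta T^{n-1})$. Observing the entire wave field at all earlier times does not improve this order. The prediction horizon is therefore of order $\delta^{-1/(n-1)}$. For two solitons the forecast is given in closed form.
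\end{abstract}

\maketitle

\section{Introduction}

A rogue wave is a short-lived wave more than about twice as high as its surroundings. Such waves are recorded in the ocean and in optical fibres \cite{Kharif,Solli}, and one would like to know how early they can be foreseen from imperfect measurements. For ocean waves this prediction horizon has been estimated by simulation \cite{Alam}. Here we determine it rigorously for a family of solutions of the Kadomtsev--Petviashvili I (KPI) equation
\begin{equation}\label{kp}
(u_t+6uu_x+u_{xxx})_x=3u_{yy},
\end{equation}
which describes long waves in media with positive dispersion, such as shallow water with strong surface tension.

By the scaling and Galilean symmetries of Eq.~(\ref{kp}), any line soliton can be brought to the form
\[
S(x-t),\qquad S(\xi)=2\partial_\xi^2\ln(1+e^\xi)=\tfrac12\operatorname{sech}^2(\xi/2).
\]
In this normalization, and with $y$ rescaled by $\sqrt3$, the rogue wave of Jia and Lou \cite{JL,JL17} (see also \cite{ZCT}) is a translate of
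\begin{equation}\label{JL}
U_\nu=2(\ln f_\nu)_{xx},\qquad f_\nu=(x-3t)^2+y^2+1+\nu^2+2\nu\cosh(x-t),\qquad \nu>0 .
\end{equation}
It consists of two solitons of height $1/2$ and a transient lump, with $U_\nu(0,0,0)=4/(1+\nu)$. Jia and Lou expressed the time, place and height of the event through the parameters of the solution. They suggested that these can be predicted, because the wave numbers and frequency of the visible solitons are tied to the lump. Those quantities are, however, the same for every translate of every $U_\nu$. A forecast has to use finer information.

Later work developed the direct problem. Higher order solutions, with several solitons and transient lumps, were constructed by Guo, Chabchoub and He \cite{GCH} and by Rao, Chow, Mihalache and He \cite{RCMH}. Stepanyants, Zakharov and Zakharov \cite{SZZ} obtained Eq.~(\ref{JL}) from a Gram determinant and observed that the two solitons separate logarithmically. For purely rational solutions, Yang and Yang \cite{YY} and Chakravarty and Zowada \cite{CZ} located the lumps by the zeros of Wronskian polynomials. To our knowledge the inverse problem has not been treated: which observations determine the coming rogue waves, and how accurately?

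We solve this problem for any number of solitons. Sec.~2 sets up the solutions, which are of a known type. Sec.~3 derives the law by which invisible lumps bend the visible solitons. Sec.~4 finds all the rogue waves for large generic parameters. Sec.~5 contains the main results, a stable reconstruction from finitely many crest positions (Theorem~\ref{t:rec}) and the sharp horizon (Theorem~\ref{t:hor}). Sec.~6 discusses their scope.

\section{General Solution on $n$ Equal Solitons}

We use the Gram formula in the form stated in \cite[Eqs.~(8)--(9)]{SZZ}; see also \cite{LGZZ}. If $\psi_1,\dots,\psi_n$ satisfy $\psi_y=\ii\psi_{xx}$ and $\psi_t=-4\psi_{xxx}$ and decay exponentially as $x\to-\infty$, then
\begin{equation}\label{gram}
u=2(\ln f)_{xx},\qquad f=\det\Big[\delta_{jl}+\int_{-\infty}^x\psi_j\bar\psi_l\,dx\Big]
\end{equation}
solves Eq.~(\ref{kp}). Since $f\ge1$, the solution is smooth.

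Fix $n\ge2$ and put
\[
\xi=x-t,\qquad z=-2t+\ii y .
\]
We write $\partial$ for $\partial_x$, which equals $\partial_\xi$ at fixed $z$. Take real numbers $a_j$ and monic complex polynomials
\begin{equation}\label{q}
q_j(w)=w^{n-j}+\sum_{m=1}^{n-j}b_{jm}w^{n-j-m},\qquad j=1,\dots,n,
\end{equation}
and set
\[
\phi_j=\big[e^{(\ii y-6t)\partial_w^2-4t\partial_w^3}q_j\big]_{w=\xi+z},\qquad
\psi_j=\phi_j\,e^{(a_j+\xi)/2+\ii y/4}.
\]
Each $\phi_j$ satisfies $\phi_y=\ii(\partial^2+\partial)\phi$ and $\phi_t=-(4\partial^3+6\partial^2+3\partial)\phi$, which are the required equations for $\psi_j$. We denote the solution (\ref{gram}) by $u_P$, where $P=(a,b)\in\RR^{n^2}$. Replacing $\delta_{jl}$ by another positive definite matrix gives the same family, by Cholesky factorization.

Define
\[
W_k=\Wr(q_1,\dots,q_k),\quad W_0=1,\qquad d_k=k(n-k),\qquad A_k=a_1+\dots+a_k .
\]
The Wronskian $W_k$ has degree $d_k$, and its leading coefficient is a nonzero Vandermonde determinant independent of $P$. Under the dilation
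\[
R\circ P=\big(a,(R^mb_{jm})\big)
\]
we have $W_k(Rw;R\circ P)=R^{d_k}W_k(w;P)$.

We next write $f$ as a sum of squares, as is done for rational solutions in \cite{OY,CZ}. It is convenient to use the Laguerre polynomials $L_r$, which also appear in \cite{QW}. Since $\int_0^\infty L_r(s)e^{-ps}ds=(p-1)^rp^{-r-1}$, every polynomial $\phi$ satisfies
\[
\int_0^\infty\phi(\xi-s)L_r(s)e^{-s}ds=D_r\phi(\xi),\qquad D_r=\partial^r(1+\partial)^{-r-1}.
\]
By Parseval's identity, the matrix of integrals in Eq.~(\ref{gram}) is $e^\xi MM^*$, where $M_{jr}=e^{a_j/2}D_r\phi_j$ and $0\le r<n$. The Cauchy--Binet formula gives
\begin{equation}\label{sum}
f=\sum_{k=0}^nF_ke^{k\xi},\qquad F_k=\sum_{|I|=|J|=k}|\det M_{IJ}|^2 .
\end{equation}
Here $F_0=1$, and $F_n=e^{A_n}|W_n|^2$ is constant. For example, $n=2$, $q_1=w+1$ and $a_2=-a_1=\ln\nu$ give $\nu e^{-\xi}f=f_\nu$.

Now consider $u_{R\circ P}$ with $R$ large, and put
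\[
w=\frac{\xi+z}{R},\qquad
\varepsilon=\Big(\frac1R,\ \frac{2z+\bar z}{R^2},\ \frac{-4t}{R^3}\Big),\qquad
\ell=\frac{\ln R}{R}.
\]
Note that $2z+\bar z=\ii y-6t$. The entry $M_{jr}$ carries a factor $R^{n-j-r}$, so
\begin{equation}\label{scaled}
F_k=R^{2d_k}\sum_{|I|=|J|=k}e^{\sum_{j\in I}a_j}R^{-2\kappa(I,J)}|\Delta_{IJ}|^2,
\qquad \kappa(I,J)=\sum_{j\in I}j+\sum_{r\in J}r-k^2,
\end{equation}
where
\[
\Delta_{IJ}=\det\Big[\partial_w^r(1+\varepsilon_1\partial_w)^{-r-1}e^{\varepsilon_2\partial_w^2+\varepsilon_3\partial_w^3}q_j(w;P)\Big]_{j\in I,\,r\in J}.
\]
Each $\Delta_{IJ}$ is a polynomial in $(w,\varepsilon,b)$ of degree at most $d_k$ in $w$. We have $\kappa\ge0$, with equality only for $I=\{1,\dots,k\}$, $J=\{0,\dots,k-1\}$. Call this minor $\Delta_k$. At $\varepsilon=0$ it equals $W_k(w)$.

Let $z=R\zeta$ with $(\zeta,P)$ bounded. Then
\begin{align}
F_k&=R^{2d_k}\big(e^{A_k}|W_k(\zeta)|^2+O(\ell)\big)&&\text{for }|\xi|\le2n\ln R,\label{inner}\\
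u_{R\circ P}&=O(R^{-2})&&\text{for }|\xi|\ge2n\ln R,\label{outer}
\end{align}
and both estimates may be differentiated any fixed number of times in $\xi$ and $P$. The first holds because $w=\zeta+O(\ell)$ and $\varepsilon=O(1/R)$. For the second, $F_k$ and its derivatives are $O((R+|\xi|)^{2d_k})$, while $d_k\le(n-1)\min(k,n-k)$ and $e^{-|\xi|}(R+|\xi|)^{2n-2}=O(R^{-2})$. Hence $f=1+O(R^{-2})$ on the left and $f=F_ne^{n\xi}(1+O(R^{-2}))$ on the right.

\section{Invisible Lumps and Bent Solitons}

By a \emph{crest} we mean a local maximum of $x\mapsto u(x,y,t)$ higher than $1/4$.

\begin{thm}\label{t:crest}
Let $(\zeta,P)$ range over a compact set on which no $W_k(\zeta;P)$ vanishes. Put
\[
s_k=-2(n+1-2k)\ln R-a_k+2\ln\Big|\frac{W_{k-1}(\zeta)}{W_k(\zeta)}\Big|,\qquad k=1,\dots,n.
\]
As $R\to\infty$, on the line $z=R\zeta$,
\begin{equation}\label{train}
u_{R\circ P}=\sum_{k=1}^nS(\xi-s_k)+O(\ell)
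\end{equation}
uniformly in $\xi\in\RR$ and $(\zeta,P)$, and this may be differentiated in $\xi$ and $P$. For large $R$ there are exactly $n$ crests $\xi_1<\dots<\xi_n$. They satisfy
\begin{equation}\label{law}
-(\xi_1+\dots+\xi_k)-2d_k\ln R=A_k+\ln|W_k(\zeta)|^2+O(\ell),
\end{equation}
and this may be differentiated once in $P$.
\end{thm}

\begin{proof}
Let $G=\prod_k(1+e^{\xi-s_k})=\sum_kG_ke^{k\xi}$, so that $2\partial^2\ln G=\sum_kS(\xi-s_k)$. Since $s_{k+1}-s_k=4\ln R+O(1)$,
\[
G_k=e^{-s_1-\dots-s_k}\big(1+O(R^{-4})\big)=R^{2d_k}e^{A_k}|W_k(\zeta)|^2\big(1+O(R^{-4})\big).
\]
For $|\xi|\le2n\ln R$, Eq.~(\ref{inner}) gives $F_k/G_k=1+O(\ell)$ with derivatives. Write
\[
f/G=\sum_k\pi_kF_k/G_k,\qquad \pi_k=G_ke^{k\xi}/G .
\]
The $\pi_k$ are positive and sum to $1$. Their derivatives in $\xi$ and $P$ are bounded, because those of $k\xi+\ln G_k$ are. Thus $\ln(f/G)=O(\ell)$ with derivatives, which gives Eq.~(\ref{train}). For $|\xi|\ge2n\ln R$ we have $|\xi-s_k|\ge2\ln R-O(1)$, so the sum is $O(R^{-2})$ with derivatives. So is $u$, by Eq.~(\ref{outer}).

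By Eq.~(\ref{train}), $u>1/4$ only within a bounded distance of some $s_k$. There $u=S(\xi-s_k)+O(\ell)$ with derivatives. The only critical point of $S$ is a nondegenerate maximum at $0$. Hence there is exactly one crest near $s_k$, and
\[
\xi_k=s_k+O(\ell),\qquad \partial_P\xi_k=-\partial_Pu_\xi/u_{\xi\xi}=\partial_Ps_k+O(\ell).
\]
Summation gives Eq.~(\ref{law}).
\end{proof}

For a fixed solution $u_P$, apply the theorem with $R=|z|$, $\zeta=z/|z|$ and the parameter $|z|^{-1}\circ P$. This parameter tends to $(a,0)$, where each $W_k$ is a monomial. So every $u_P$ becomes a train of $n$ separate solitons of height $1/2$ as $|y|+|t|\to\infty$, uniformly for bounded $P$. No lump is visible there.

The crests nevertheless carry information. Up to a constant, the right side of Eq.~(\ref{law}) is $2\sum\ln|\zeta-\zeta_*|+O(\ell)$, summed over the zeros $\zeta_*$ of $W_k$. We now show that these zeros are the rogue waves.

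\section{Rogue Waves of Any Order}

Let $V_k=\sum_{j\le k}\Wr(q_1,\dots,q_j'',\dots,q_k)$. The use of a large parameter to separate the elementary waves follows the approach of Yang and Yang \cite{YYnls,YY}.

\begin{thm}\label{t:rogue}
Fix $P$ and let $R\to\infty$.

{\rm(i)} Let $\zeta_*$ be a zero of $W_k$ at which $W_{k-1}W_{k+1}\ne0$. Then $\zeta_*$ is simple. With all polynomials evaluated at $\zeta_*$, put
\begin{gather*}
\nu=e^{(a_{k+1}-a_k)/2}\frac{|W_{k-1}W_{k+1}|}{|W_k'|^2},\qquad
\chi=k-(2\zeta_*+\bar\zeta_*)\frac{V_k}{W_k'},\\
\xi_*=-2(n-2k)\ln R-\frac{a_k+a_{k+1}}2+\ln\Big|\frac{W_{k-1}}{W_{k+1}}\Big|,
\end{gather*}
and define the centre $(x_*,y_*,t_*)$ by
\begin{equation}\label{centre}
x_*-t_*=\xi_*,\qquad x_*-3t_*+\ii y_*=R\zeta_*+\chi .
\end{equation}
Then, uniformly for bounded $(x,y,t)$,
\[
u_{R\circ P}(x_*+x,\,y_*+y,\,t_*+t)=U_\nu(x,y,t)+O(\ell).
\]

{\rm(ii)} For $b$ outside a proper algebraic subset, $W_1\cdots W_{n-1}$ has only simple zeros. Part {\rm(i)} then gives $\sum_kd_k=n(n^2-1)/6$ events. There are no others: $\limsup|u_{R\circ P}|\le1/2$ along any sequence of points whose distance from all the centres tends to infinity as $R\to\infty$.
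\end{thm}

\begin{proof}
(i) Let $\widehat W_k=\Wr(q_1,\dots,q_{k-1},q_{k+1})$. Jacobi's identity
\[
W_k\widehat W_k'-W_k'\widehat W_k=W_{k-1}W_{k+1}
\]
shows that $W_k'\neq0$ and $|\widehat W_k|=|W_{k-1}W_{k+1}/W_k'|$ at $\zeta_*$. Use the coordinates
\[
Z=\xi+z-R\zeta_*-\chi,\qquad \eta=\xi-\xi_*,
\]
which vanish at the centre. When they are bounded,
\[
w=\zeta_*+\frac{Z+\chi}R,\qquad \varepsilon=\frac1R\big(1,\,2\zeta_*+\bar\zeta_*,\,0\big)+O(\ell/R).
\]
At $\varepsilon=0$, differentiation by columns gives $\partial_{\varepsilon_1}\Delta_k=-kW_k'$, since only the last column contributes. Differentiation by rows gives $\partial_{\varepsilon_2}\Delta_k=V_k$. By Taylor's formula and the choice of $\chi$,
\[
R\Delta_k=W_k'Z+O(\ell).
\]
Exactly two minors in Eq.~(\ref{scaled}) have $\kappa=1$, and at $\varepsilon=0$ they are $W_k'$ and $\widehat W_k$. Hence
\[
F_k=R^{2d_k-2}e^{A_k}|W_k'|^2\big(|Z|^2+1+\nu^2+O(\ell)\big).
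\]
Divide $f$ by $R^{2d_k-2}e^{A_k}|W_k'|^2e^{k\xi}$, which does not change $u$. By Eq.~(\ref{inner}), the terms of Eq.~(\ref{sum}) with indices $k\pm1$ become $\nu e^{\pm\eta}+O(\ell)$. Since
\begin{equation}\label{expo}
2d_j-2j(n-2k)=2k^2-2(j-k)^2,
\end{equation}
the remaining terms become $O(R^{-6})$. The result is $|Z|^2+1+\nu^2+2\nu\cosh\eta+O(\ell)$, also after differentiation in $x$. This is Eq.~(\ref{JL}).

(ii) The discriminant of $W_1\cdots W_{n-1}$ is a polynomial in $b$, and we must show that it is not identically zero. Consider all $n$-tuples of polynomials of degree less than $n$, with coordinates $q_j^{(r)}(0)$. The numbers $W_k(0)$ and $W_k'(0)$, $1\le k<n$, are different minors of this generic matrix, so they are irreducible and pairwise non-proportional. The tuples for which $0$ is a multiple zero of the product therefore have codimension two. Their translates in $w$ have codimension at least one, so a generic tuple gives only simple zeros. A generic tuple is brought to the form (\ref{q}) by rescaling and by adding multiples of earlier polynomials to later ones. This changes each $W_k$ only by a constant factor, and the first claim follows.

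For the last claim we may pass to subsequences, so let $z/R$ converge in $\CC\cup\{\infty\}$. If the limit is not a zero of any $W_k$, Eq.~(\ref{train}) gives the claim. (For the limit $\infty$, use the scale $|z|$ and the parameter $(R/|z|)\circ P$.) So let the limit be a zero $\zeta_*$ of $W_k$. By Eq.~(\ref{outer}) we may assume $|\xi|\le2n\ln R$. Then $Z=o(R)$ and $|Z|+|\eta|\to\infty$.

Now $R\Delta_k=(W_k'+o(1))Z+O(1)$. For $r=1,2$, Eq.~(\ref{scaled}) therefore gives
\begin{align*}
F_k&\asymp R^{2d_k-2}(1+|Z|)^2,& \partial^rF_k/F_k&=O\big((1+|Z|)^{-r}\big),\\
F_j&\asymp R^{2d_j},& \partial^rF_j/F_j&=O(R^{-r})\qquad(j\ne k).
\end{align*}
Here $\asymp$ means that the ratio lies between two positive constants. Put $p_j=F_je^{j\xi}/f$. By Eq.~(\ref{expo}), up to a common factor,
\[
p_k\asymp R^{-2}(1+|Z|)^2,\qquad p_j\asymp R^{-2(j-k)^2}e^{(j-k)\eta}\quad(j\ne k).
\]
If $|Z|\to\infty$, then $p_{j-1}p_{j+1}/p_j^2\to0$ for all $j$. If $Z$ is bounded and $\eta\to+\infty$, then $p_j\to0$ for $j\le k$, and the same ratio tends to zero for $j\ge k+2$. The case $\eta\to-\infty$ is symmetric. In every case $p_ip_j\to0$ for $|i-j|\ge2$, and $p_j\,\partial^rF_j/F_j\to0$ for all $j$. Thus
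\[
u=2\Big[\sum j^2p_j-\Big(\sum jp_j\Big)^2\Big]+o(1).
\]
The bracket is the variance of a distribution that concentrates on at most two consecutive integers. It is nonnegative and at most $1/4+o(1)$.
\end{proof}

The central value $4/(1+\nu)$ of an event exceeds twice the soliton height exactly when $\nu<3$. In that range it is also the true maximum of $U_\nu$. To see this, put
\[
X=x-3t,\quad H=(1+\nu)(1+\nu\cosh\xi),\quad g=\nu(\nu-1)(\cosh\xi-1),\quad Q=g-X^2-y^2 .
\]
Then $f_\nu=H-Q$, and $U_\nu\le4/(1+\nu)$ is equivalent to $f_\nu Q\le2(1+\nu)(X+\nu\sinh\xi)^2$. This is clear if $Q\le0$. If $Q>0$, then $g>0$ and $\nu>1$, and
\[
(X+\nu\sinh\xi)^2\ge\Big(\frac{\nu^2\sinh^2\xi}{g}-1\Big)(g-X^2)\ge\frac{1+\nu\cosh\xi}{\nu-1}\,Q,
\]
since the first two expressions differ by $(g+\nu X\sinh\xi)^2/g$. It remains to note that $2H/(\nu-1)\ge H\ge f_\nu$.

If all the differences $a_k-a_{k+1}$ are large, all $n(n^2-1)/6$ events are therefore rogue waves, nearly eight times as high as the solitons. As an example, take $n=3$, $a=0$, $q_1=w^2-1$ and $q_2=w$, so that $W_2=-(w^2+1)$ and $W_3=-2$. There are two rogue waves of height $8/3$ at $(y,t)\approx(0,\pm R/2)$, and two of height $2$ at $(y,t)\approx(\pm R,0)$.

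\section{Prediction Mechanism and Prediction Horizon}

Fix distinct real numbers $\theta_1,\dots,\theta_N$. At the single time $t=-T$ we record the positions of the $n$ crests on each of the lines $y=2T\theta_\mu$. Let $X_T(P)\in\RR^{nN}$ be this record for the solution $u_{2T\circ P}$. The dilation allows the events to be spread over distances comparable with $T$.

By Eq.~(\ref{centre}), a zero $\zeta_*$ corresponds to an event at $t\approx-T\re\zeta_*$. Let $\mathcal F$ be the open set of $P$ for which all zeros of all $W_k$ have real part less than $1$. This says that the events are still to come.

\begin{thm}\label{t:rec}
Assume one of the following.
\begin{itemize}
\item[(A)] $N\ge2\lfloor n^2/4\rfloor+1$, and $K$ is any compact subset of $\mathcal F$.
\item[(B)] $N\ge2n-1$, and $K=\{|a|\le\alpha,\ |b|\le\beta\}$, where $\alpha$ is arbitrary and $\beta>0$ is small, depending only on $n$ and the $\theta_\mu$.
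\end{itemize}
Then there are $c,C,T_0>0$ such that for $T\ge T_0$ and $P,P'\in K$,
\begin{gather}
c|P-P'|\le|X_T(P)-X_T(P')|\le C|P-P'|,\label{bilip}\\
\sup_{x,\,y,\ t\le-T}|u_{2T\circ P}-u_{2T\circ P'}|\le C|P-P'|.\label{past}
\end{gather}
In particular the record determines the solution exactly. If $N\le2n-2$, then on no neighbourhood of a point $(a,0)$ does the lower bound in Eq.~(\ref{bilip}) hold with $c$ independent of $T$.
\end{thm}

\begin{proof}
Take $R=2T$ and $\zeta_\mu=1+\ii\theta_\mu$. Let $Y_T(P)$ collect the left sides of Eq.~(\ref{law}) on the $N$ lines. It is an affine function of $X_T(P)$ with a fixed invertible linear part, so we may work with $Y_T$. By Theorem~\ref{t:crest}, $Y_T\to Y$ in $C^1$ on compact subsets of $\mathcal F$, where
\[
Y_{k\mu}(P)=A_k+\ln|W_k(\zeta_\mu)|^2 .
\]
Along a tangent vector $v=(\dot a,\dot b)$, the derivative of $Y_{k\mu}$ is $h_k(\zeta_\mu)$, where
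\[
h_k=\dot A_k+2\re(\dot W_k/W_k).
\]

\emph{Step 1. If every $h_k$ vanishes on the line $\re w=1$, then $v=0$.} The function $\dot W_k/W_k$ is holomorphic in $\re w\ge1$ and vanishes at infinity. Hence $\dot A_k=0$, and $\dot W_k=0$ by the maximum principle. Next,
\begin{equation}\label{uniq}
\Wr(q_1,\dots,q_{k-1},q)=0\ \text{ and }\ \deg q<n-k\quad\Longrightarrow\quad q=0 .
\end{equation}
Indeed, $q$ then lies in the span of $q_1,\dots,q_{k-1}$, whose nonzero elements have degree greater than $n-k$. Induction on $k$ gives $\dot q_k=0$.

\emph{Step 2. In case {\rm(A)}, $Y$ and $dY$ are injective.} The function $e^{A_k}|W_k(1+\ii\theta)|^2$ is a polynomial in $\theta$ of degree $2d_k<N$. So $Y(P)$ determines it by interpolation. In the variable $w=1+\ii\theta$ it equals $e^{A_k}W_k(w)\overline{W_k(2-\bar w)}$. As in classical spectral factorization, its zeros in $\re w<1$ are exactly those of $W_k$, and its leading coefficient gives $A_k$. The $W_k$ determine $q_1,q_2,\dots$ in turn, by (\ref{uniq}). Thus $Y$ is injective on $\mathcal F$.

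On the same line, $h_k|W_k|^2$ is a polynomial in $\theta$ of degree less than $N$. If $dY\,v=0$ it vanishes identically, and $v=0$ by Step 1.

\emph{Step 3. In case {\rm(B)}, $Y$ and $dY$ are injective.} The Wronskian of $w^{e_1},\dots,w^{e_k}$ is $\prod_{i<j}(e_j-e_i)\,w^{\sum e_i-k(k-1)/2}$. Hence at $b=0$, for $j\le k$,
\begin{equation}\label{lin}
\frac{\partial\ln W_k}{\partial b_{jm}}
=w^{-m}\prod_{\substack{i\le k\\ i\ne j}}\frac{i-j-m}{i-j}
=(-1)^{k-j}\binom{j+m-1}{m}\binom{m-1}{k-j}w^{-m}.
\end{equation}
The derivative is zero for $j>k$. The line $\re w=1$ is parametrized by $1/w=(1+e^{\ii\vartheta})/2$ with $|\vartheta|<\pi$. On it, $h_k$ is thus a trigonometric polynomial of degree at most $n-1$. If it has $2n-1$ zeros, it vanishes. By Step 1, $dY$ is injective at $b=0$.

Since $dY$ does not depend on $a$, we can choose $\beta$ so that $K\subset\mathcal F$ and $\|dY-dY|_{b=0}\|$ is at most half the least singular value of $dY|_{b=0}$ on $K$. As $K$ is convex, both $dY$ and $Y$ are then injective on $K$.

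\emph{Step 4. The lower bound.} Suppose it fails. Then there are $T_i\to\infty$ and $P_i\ne P_i'$ in $K$ with
\[
|Y_{T_i}(P_i)-Y_{T_i}(P_i')|=o(|P_i-P_i'|).
\]
Along a subsequence $P_i$ and $P_i'$ converge. The limits have the same image under $Y$, so they coincide. Divide by $|P_i-P_i'|$ and use the $C^1$ convergence. This gives a unit vector in the kernel of $dY$, a contradiction.

\emph{Step 5. The upper bounds.} Let $K'\subset\mathcal F$ be a compact neighbourhood of $K$. A map that is bounded on $K'$ together with its gradient is Lipschitz on $K$. This applies to $Y_T$, uniformly in large $T$.

For Eq.~(\ref{past}), let $t\le-T$, $\zeta=z/|z|$ and $\sigma=2T/|z|$. Then $2T\circ P=|z|\circ(\sigma\circ P)$, and $(\zeta,\sigma\circ P)$ lies in the compact set
\[
\{(\zeta,\sigma\circ P):\ |\zeta|=1,\ 0\le\sigma\le\re\zeta,\ P\in K'\}.
\]
No $W_k$ vanishes on this set. For $\sigma>0$ its value is $\sigma^{d_k}W_k(\zeta/\sigma;P)$ with $\re(\zeta/\sigma)\ge1$, and for $\sigma=0$ it is a monomial in $\zeta$. Theorem~\ref{t:crest} at the scale $|z|\ge2T$ now bounds $u_{2T\circ P}$ and its gradient in $P$, uniformly for $t\le-T$.

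\emph{Step 6. Fewer lines do not suffice.} Multiply Eq.~(\ref{lin}) by $\lambda^k$ and sum over $k$. The result is a nonzero multiple of $\lambda^j(1-\lambda)^{m-1}w^{-m}$. For each $m\le n-1$, the span of $\lambda^j(1-\lambda)^{m-1}$, $1\le j\le n-m$, contains the polynomial
\[
\lambda(1-\lambda)^{n-2}=\sum_k\gamma_k\lambda^k .
\]
Also, the $\dot A_k$ are arbitrary. So for any real $c_0$ and complex $c_1,\dots,c_{n-1}$, not all zero, there is a tangent vector $v\ne0$ at $(a,0)$ with
\[
h_k(w)=\gamma_k\re\sum_{m=0}^{n-1}c_mw^{-m}\qquad\text{for all }k.
\]
These are $2n-1$ real unknowns. If $N\le2n-2$, they can be chosen so that $dY\,v=0$. Then $dY_T\,v\to0$ as $T\to\infty$.
\end{proof}

Step 2 is constructive. Up to the error $O(\ell)$, the forecast is obtained by exponentiating the partial sums of the crest positions, interpolating, and taking the zeros on the future side of the line $\re w=1$.

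Suppose now that the record has error at most $\delta$. By Eq.~(\ref{bilip}), any parameter in $K$ that fits it is within $O(\delta)$ of the true one. On compact sets where $W_1\cdots W_{n-1}$ has simple zeros, the quantities in Theorem~\ref{t:rogue} are locally smooth in $P$. There the heights $4/(1+\nu)$ of all $n(n^2-1)/6$ events are predicted with error $O(\delta)$, and their centres with error $O(\delta T)$.

To find the horizon, we fix the class of solutions and let the observation time recede. Let the true solution be $u_P$, with $P$ in a given closed ball $\mathcal B\subset\RR^{n^2}$ of positive radius. A \emph{forecast} is any rule that assigns a function $\hat u$ to the recorded crest positions. Its error is the supremum of $|\hat u-u_P|$ over all $x,y$ and $t\ge-T$, all $P\in\mathcal B$, and all recording errors of size at most $\delta$. Let $E(\delta,T)$ be the infimum of this error over all forecasts.

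\begin{thm}\label{t:hor}
Let $N\ge2n-1$. There are $c,C,T_0>0$ such that for all $T\ge T_0$ and $\delta>0$,
\begin{equation}\label{horizon}
c\min(1,\delta T^{n-1})\le E(\delta,T)\le C\min(1,\delta T^{n-1}).
\end{equation}
The least worst-case error is of exact order $\min(1,\delta)$ for $a_j$ and $\min(1,\delta T^m)$ for $b_{jm}$. All the lower bounds remain true if the forecast may also use $u(x,y,t)$, known to within $\delta$, for all $x,y$ and all $t\le-T$.
\end{thm}

\begin{proof}
For large $T$, the set $(2T)^{-1}\circ\mathcal B$ lies in a fixed set $K$ of case (B). Choose any $\hat P\in\mathcal B$ whose crests fit the record to within $\delta$. By Eq.~(\ref{bilip}) and the boundedness of $\mathcal B$,
\[
|\hat a_j-a_j|\le C\min(1,\delta),\qquad |\hat b_{jm}-b_{jm}|\le C\min(1,\delta T^m).
\]
The gradient $\partial_Pu_P$ is bounded on $\RR^3\times\mathcal B$. For $|z|\ge R_0$, with $R_0$ large, this follows from Theorem~\ref{t:crest} at the scale $|z|$. For $|z|\le R_0$ it follows from Eq.~(\ref{outer}) with $R=R_0$ and from compactness. So $\hat u=u_{\hat P}$ attains the upper bound in Eq.~(\ref{horizon}).

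For the lower bounds we use the standard two-point argument. Change $b_{jm}$ by $h$. By Eqs.~(\ref{bilip}) and (\ref{past}), the crests and the whole field for $t\le-T$ change by at most $C|h|T^{-m}$. Take $|h|=c\min(1,\delta T^m)$ with $c$ small. The exact data of one solution are then admissible data for the other, so every estimate of $b_{jm}$ errs by at least $|h|/2$ for one of them. The same argument with $m=0$ applies to $a_j$.

Finally, $P\mapsto u_P$ is injective on $\mathcal B$, by Eq.~(\ref{bilip}). Hence
\[
\frac{\partial u_P(x_0,y_0,t_0)}{\partial\re b_{1,n-1}}\ne0
\]
at some interior point $P$ of $\mathcal B$ and some $(x_0,y_0,t_0)$, both independent of $\delta$ and $T$. Take $T_0>|t_0|$, and change $b_{1,n-1}$ at this $P$ by the real number $h=c\min(1,\delta T^{n-1})$. The two solutions cannot be distinguished, and at $(x_0,y_0,t_0)$ they differ by at least a fixed multiple of $h$.
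\end{proof}

Beyond the horizon an entire rogue wave can hide in the noise. Let $P_1$ be given by $a=0$, $q_1=w^{n-1}-1$ and $q_j=w^{n-j}$ for $j>1$. The zero $\zeta_*=1$ of $W_1$ has $\nu=1/(n-1)$. Let $\delta\le1$ and $L=c\,\delta^{1/(n-1)}T$ with $c$ small. By Eq.~(\ref{past}), $u_{L\circ P_1}$ and $u_0$ differ by at most $\delta$ for all $t\le-T$. If $\delta T^{n-1}\to\infty$, then $L\to\infty$. The first solution then has a rogue wave of height $4(n-1)/n+o(1)$ at $t\approx-L/2$, while at that time the second nowhere exceeds $1/2+o(1)$.

We finish with a closed formula for the original wave $U_\nu(x-x_*,y-y_*,t-t_*)$. Let $x_1<x_2$ be its crests and put $\rho^2=4(t-t_*)^2+(y-y_*)^2$. As $\rho\to\infty$,
\begin{equation}\label{gap}
e^{(x_2-x_1)/2}=\frac{\rho^2}{\nu}+O(\ln^2\rho),\qquad
\frac{x_1+x_2}2-t=x_*-t_*+O\Big(\frac{\ln\rho}\rho\Big).
\end{equation}
To prove this, move the centre to the origin, so that $\rho=|z|$. The second formula is Eq.~(\ref{law}) with $k=n=2$. For the first, put $F=|\xi+z|^2+1+\nu^2$ and $h=\xi+\ln(\nu/F)$. Near the right crest,
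\[
\ln f_\nu=\ln F+\ln(1+e^h)+O(\rho^{-4})
\]
with derivatives, and $\partial^r\ln F=O(\rho^{-r})$ for $r\ge1$. Thus $u_x=h_x^3S'(h)+O(\rho^{-2})$, and $h=O(\rho^{-2})$ at the crest. Expanding $\ln F$ gives
\[
\xi_2=\ln\frac{\rho^2}\nu+\frac{2\xi_2\re z}{\rho^2}+O\Big(\frac{\ln^2\rho}{\rho^2}\Big).
\]
In the same way, $-\xi_1$ equals this expression with $\xi_1$ in place of $\xi_2$. Adding the two and using $\xi_1+\xi_2=O(\ln\rho/\rho)$ proves Eq.~(\ref{gap}).

Let $E_0,E_\pm$ be the values of $e^{(x_2-x_1)/2}$ on the lines $y=0,\pm T$ at time $-T$. The forecast is
\begin{gather*}
\hat\nu=\frac{2T^2}{E_++E_--2E_0},\qquad \hat y=\frac{\hat\nu\,(E_--E_+)}{4T},\\
\hat t=-T+\tfrac12\sqrt{\hat\nu E_0-\hat y^2},\qquad
\hat x=\hat t+T+\frac{x_1+x_2}2\Big|_{y=0}.
\end{gather*}
By Eq.~(\ref{gap}), $(\hat x,\hat y,\hat t)$ is the centre up to $O(\ln^2T/T)$, and $4/(1+\hat\nu)$ is the central height up to $O(\ln^2T/T^2)$.

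\section{Summary and Discussion}

The predictability proposed in \cite{JL} for one rogue wave on two solitons holds for rogue waves of every order on $n$ equal solitons. The information lies in the bending of the crests. The rogue waves between the $k$th and $(k+1)$th solitons are the zeros of $W_k$, and the sum of the first $k$ crest positions measures the logarithmic potential of those zeros. Crest positions on $2n-1$ lines at one early time determine the solution. Up to constants, they give as good a forecast as the whole past of the wave field. Accurate prediction is possible when $\delta T^{n-1}$ is small, and impossible when it is large.

The results assume that the wave belongs to the family (\ref{gram})--(\ref{q}), and that the number, height and direction of the solitons are known. The observation lines are spread over a width proportional to $T$, and the constants depend on $n$. The error $\delta$ is an error of measurement. KPI line solitons are transversely unstable \cite{KPet}, so perturbations of the wave itself may shorten the horizon, and we have not treated them. The lower bounds of Theorem~\ref{t:hor} hold for every larger class of waves.

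\end{document}
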